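\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\def\bR{\mathbb{R}}
\def\bC{\mathbb{C}}
\def\bQ{\mathbb{Q}}
\def\bP{\mathbb{P}}
\def\bE{\mathbb{E}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cR{\mathcal{R}}

\begin{document}

\title[The Balog--Wooley decomposition beyond $8/3$]{An entropy estimate and the Balog--Wooley decomposition beyond the exponent $8/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an entropy inequality for factorizations of a difference $x-y$, and deduce an inverse theorem for the additive energy of points on concurrent lines. As an application, there is an absolute constant $c>0$ such that every finite $A\subseteq\bR$ has a partition $A=B\sqcup C$ with
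\[
\max\{E^+(B),\,E^\times(C)\}\ll |A|^{8/3-c}.
\]
This improves Xue's exponent $3-3/11$, and passes the value $8/3$ that corresponds to Solymosi's sum-product bound.
\end{abstract}

\maketitle

\section{Introduction}

Most sum-product estimates over the reals rest on the following incidence bound (see \cite[Chapter 8]{TV}).

\begin{theorem}[Szemer\'edi--Trotter]\label{thm_ST}
Let $k\geq2$. Given $L$ lines in $\bR^2$, the number of points lying on at least $k$ of them is $O(L^2/k^3+L/k)$. The same holds with points and lines interchanged.
\end{theorem}

We supplement it with two estimates. The first is arithmetic in nature. Below, $H$ is Shannon entropy, $D(\cdot\|\cdot)$ is relative entropy, and random variables take finitely many values.

\begin{theorem}\label{thm_entropy}
For every $\varepsilon>0$ there is $C_\varepsilon$ with the following property. Let $x,y,\alpha$ be complex random variables with $x\neq y$ and $\alpha\neq0$, and put $\beta=\alpha(x-y)$. Let $\mu$ be a finitely supported probability measure which is positive at all values of $x$ and $y$. Then
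\begin{align*}
H(y\mid x,\alpha)+H(x\mid y,\beta)\leq{}&(1+\varepsilon)\,\bE\log\frac1{\min\{\mu(x),\mu(y)\}}+\varepsilon H(x,y,\alpha)\\
&+C_\varepsilon\big(1+D(\mathrm{law}(x,y)\,\|\,\mu\otimes\mu)\big).
\end{align*}
\end{theorem}

The error is linear in the relative entropy. So the theorem applies to pairs $(x,y)$ drawn from a graph of density $n^{-o(1)}$ on $n$ vertices, and this is essential for us.

The proof applies the product formula to balls at all places of a number field, and handles small balls by passing to an extremal configuration. As far as I know, this strategy originates in the proof of the weak pinned distance theorem \cite{OAI}; see also \cite{Dot} for the product formula applied to dot products. Optimizing an entropy functional is in the spirit of \cite{GGMT}.

\medskip

The second estimate concerns the configuration in Solymosi's argument \cite{Sol09}. For a finite subset $P$ of an abelian group, $E^+(P)$ counts the solutions of $p_1+p_2=p_3+p_4$ in $P$. The multiplicative energy $E^\times$ is defined in the same way.

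\begin{theorem}\label{thm_pencil}
For every $\varepsilon>0$ there is $\delta>0$ with the following property. Let $P\subseteq\bR^2\setminus\{0\}$ lie on $\sigma$ non-vertical lines through the origin, with at most $t$ points on each, and suppose that $n:=\sigma t\geq1/\delta$. Then
\begin{equation}\label{eq_pencil}
E^+(P)\leq n^\varepsilon(\sigma^3t^2+\sigma t^3).
\end{equation}
Moreover, if $t\leq\sigma^{7/4}$ and $E^+(P)\geq n^{-\delta}\sigma^3t^2$, then some $W\subseteq\bR^2$ satisfies
\[
|W+W|\leq n^\varepsilon|W|,\qquad |W|\leq n^\varepsilon\sigma t^2,\qquad |P\cap W|\geq n^{1-\varepsilon}.
\]
\end{theorem}

\medskip

We apply these estimates to the energy form of the sum-product problem. A set may have both energies large, so Balog and Wooley \cite{BW} proposed splitting it in two. Their examples show that the range in the following conjecture, stated as in \cite{Xue}, cannot be enlarged. The symbol $\lesssim$ hides logarithmic factors.

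\begin{conjecture}[Balog--Wooley]\label{conj}
Let $\eta\leq2/3$. Every finite $A\subseteq\bR$ has a partition $A=B\sqcup C$ with
\begin{equation}\label{eq_BW}
\max\{E^+(B),\,E^\times(C)\}\lesssim|A|^{3-\eta}.
\end{equation}
\end{conjecture}

By Cauchy--Schwarz, \eqref{eq_BW} implies $\max\{|A+A|,|AA|\}\gtrsim|A|^{1+\eta}$. For this weaker statement Solymosi \cite{Sol09} reached $\eta=1/3$, and Konyagin and Shkredov \cite{KS15} were the first to pass that value. Jia and Shen \cite{JS} have recently obtained $0.338794$. The Erd\H{o}s--Szemer\'edi conjecture itself is false over $\bR$ \cite{BSSZ}.

For \eqref{eq_BW}, the value $\eta=2/33$ of \cite{BW} was raised to $1/5$ by Konyagin and Shkredov \cite{KS16}, to $1/4$ by Rudnev, Shkredov and Stevens \cite{RSS}, to $7/26$ by Shakan \cite{Sha}, and to $3/11$ by Xue \cite{Xue}. The last is the best published value that I know of. Our main result takes $\eta$ past $1/3$.

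\begin{theorem}\label{thm_main}
There is an absolute constant $c>0$ such that every finite $A\subseteq\bR$ has a partition $A=B\sqcup C$ with
\[
\max\{E^+(B),\,E^\times(C)\}\ll|A|^{8/3-c}.
\]
\end{theorem}

The bound \eqref{eq_pencil} alone would give every $\eta<1/3$. The saving $c$ comes from the inverse statement in Theorem \ref{thm_pencil}. As in \cite{KS15}, near-equality is shown to force additive structure, which is then ruled out by Shkredov's eigenvalue method. We do not compute $c$, and Conjecture \ref{conj} remains open.

Theorems \ref{thm_entropy}, \ref{thm_pencil} and \ref{thm_main} are proved in Sections 2, 3 and 4, and Section 5 contains remarks. We use the Balog--Szemer\'edi--Gowers theorem and the Pl\"unnecke--Ruzsa inequalities in their standard polynomial forms \cite{TV}. For a finitely supported function $f\geq0$, the energy $E^+(f)$ counts additive quadruples with weight $\prod f(p_i)$. Then $E^+(f)^{1/4}=\|\widehat f\|_4$ obeys the triangle inequality, and likewise for $E^\times$ on $\bR\setminus\{0\}$.

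\section{An entropy estimate}

Let $K$ be a number field. For a place $v$, let $|\cdot|_v$ extend the usual or a $p$-adic absolute value of $\bQ$, and put $w_v=[K_v:\bQ_v]/[K:\bQ]$. Put $e_v=1$ if $v$ is archimedean and $e_v=0$ otherwise. Then $\sum_vw_ve_v=1$, and the product formula reads $\sum_vw_v\log|a|_v=0$ for $a\in K^\times$.

\begin{lemma}\label{lem_balls}
There are absolute constants $c_0>0$ and $\tau_0\geq1$ with the following property. Let $\mu$ be a probability measure with finite support $\Lambda\subseteq K$ and all atoms smaller than $1/2$. For each place $v$ there are a function $S_v$ on $\Lambda$ and a measure space of \emph{balls}. A ball is a subset $B$ of $\Lambda$ labelled with a depth $d(B)>0$. Writing $\omega_v(a,b)$ for the measure of the balls containing both $a$ and $b$, we have:
\begin{enumerate}
\item[(a)] $\omega_v(a,b)=S_v(a)+S_v(b)-\log|a-b|_v$ for $a\neq b$. For all but finitely many $v$, the three terms on the right vanish.
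\item[(b)] The balls of depth at most $\tau$ containing a given point have measure at most $2\tau$. If $a,b\in B$, then $d(B)\leq\omega_v(a,b)+e_v$.
\item[(c)] Let $B_0$ be a ball of depth $\tau\geq\tau_0e_v$. There are two families of balls, each of measure at least $c_0\tau$, such that any $B_1$ in the first and $B_2$ in the second satisfy $B_0\subseteq B_1\subseteq B_2$, $\mu(B_2)\leq2/3$, and
\[
\omega_v\geq\tau/2\ \text{ on }B_1\times B_1,\qquad \omega_v\leq\tau/8\ \text{ on }B_1\times(\Lambda\setminus B_2).
\]
\item[(d)] If $v$ is archimedean, some ball $B$ of depth $\tau_0$ has $\mu(B)\geq c_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v$ be non-archimedean. Take a closed disc of mass greater than $1/2$, with centre $o\in\Lambda$ and the least possible radius $r>0$. The chordal distance
\[
\chi(a,b)=\frac{r|a-b|_v}{\max\{r,|a-o|_v\}\max\{r,|b-o|_v\}}
\]
is an ultrametric bounded by $1$. The balls of depth $d$ are the classes of the relation $\chi<e^{-d}$, with counting measure at each depth and Lebesgue measure in $d$. Then $\omega_v=-\log\chi$, which gives (a) and (b). Each ball lies either outside the chosen disc or in a disc of smaller radius, so it has mass at most $1/2$. For (c), take the balls containing $B_0$ with depth in $[0.6\tau,0.7\tau]$ and in $[0.05\tau,0.1\tau]$.

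Let $v$ be archimedean. Identify $\bC\cup\{\infty\}$ conformally with the unit sphere in $\bR^3$ so that $\mu$ has barycentre $0$. This is possible since the atoms are smaller than $1/2$ (the conformal barycentre, see \cite{DE}). The balls of depth $d$ are the traces on $\Lambda$ of the caps $\{\xi:\xi\cdot o>\tanh d\}$. We give them the measure $4\cosh^2d\;\mathrm{d}d\,\mathrm{d}o$, where $\mathrm{d}o$ is normalized area.

These caps bound the half-spaces of hyperbolic $3$-space that miss the origin. Our measure is the invariant measure on planes for which the planes crossing a segment have measure equal to its length (Crofton's formula \cite{Rob}). Hence $\omega_v(a,b)$ is the Gromov product of $a$ and $b$ at the origin, namely $-\log(\|a-b\|/2)$. This has the form in (a).

The caps containing a given point have density $1+e^{-2d}$ in $d$, and two points in a cap of depth $d$ satisfy $\|a-b\|/2\leq1/\cosh d$. This gives (b), and averaging over $o$ gives (d).

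For (c), use the same two ranges of $d$ as before, with centres within angle $e^{-d}$ of the centre $o_0$ of $B_0$. Both families have measure $\gg\tau$. For large $\tau_0$, each such cap contains all points within angle $e^{-d}/2$ of $o_0$, and lies within angle $4e^{-d}$ of $o_0$. This gives the inclusions and the bounds on $\omega_v$. Finally, the barycentre condition gives $\mu(B_2)\leq1/(1+\tanh d)\leq2/3$.
\end{proof}

Next we set up the extremal problem. Fix $0<\varepsilon\leq1$, $C\geq2$, a finite set $\Lambda\subseteq K$, and a finite set of triples $(x,y,\alpha)\in\Lambda^2\times K^\times$ with $x\neq y$. Consider a random triple from this set together with an auxiliary random variable $Z$. Call their joint law $\bP$, and put
\[
X=(Z,x,\alpha),\qquad Y=(Z,y,\beta),\qquad\beta=\alpha(x-y).
\]
Each of $(X,y)$ and $(Y,x)$ determines the whole outcome. We regard the ranges of $X$ and $Y$ as disjoint sets. Expressions such as $\bP(X\mid Y)$ denote mass functions evaluated at the outcome.

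For a probability measure $\mu$ on $\Lambda$, put
\[
m=\min\{\mu(x),\mu(y)\},\qquad \rho=\frac{\bP(x,y)}{\mu(x)\mu(y)},
\]
and
\begin{align*}
F(\bP,\mu)={}&H(X\mid Y)+H(Y\mid X)-\varepsilon H(X,Y\mid Z)\\
&+(1+\varepsilon)\bE\log m-C\,\bE\log\rho .
\end{align*}
The first three terms are averages over $Z$, and the last two do not involve $Z$. So by Carath\'eodory's theorem we can bound the number of values of $Z$ without changing $F$. As $F$ is upper semicontinuous, it attains its maximum $M$.

\begin{lemma}\label{lem_extremal}
A maximizer $(\bP,\mu)$ has the following properties.
\begin{enumerate}
\item[(i)] $\bP(X\mid Y)\,\bP(Y\mid X)\leq e^{-M}m\rho^{-C}$ almost surely.
\item[(ii)] $|\bP(x=a)+\bP(y=a)-2\mu(a)|\leq2\mu(a)/C$ for all $a\in\Lambda$.
\item[(iii)] For every real function $\phi$ on the ranges of $X$ and $Y$, there are constants $c_z$ such that
\[
\bE|\phi(X)-c_Z|+\bE|\phi(Y)-c_Z|\leq\frac4\varepsilon\,\bE|\phi(X)-\phi(Y)|.
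\]
\item[(iv)] If $B\subseteq\Lambda$ and the event $\cE\subseteq\{x,y\in B\}$ has positive probability, then
\[
\bE\big[\log\bP(\cE\mid X)+\log\bP(\cE\mid Y)\,\big|\,\cE\big]+C\log\bP(\cE)\leq(2C+1+\varepsilon)\log\mu(B).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $F=\bE f$, where
\begin{align*}
f={}&-\log\bP(X\mid Y)-\log\bP(Y\mid X)+\varepsilon\log\bP(X,Y\mid Z)\\
&+(1+\varepsilon)\log m-C\log\rho.
\end{align*}
If $\bP$ is perturbed on its support by a signed measure $\nu$ of total mass zero, the derivative of $F$ is $\int f\,\mathrm{d}\nu$. Hence $f=M$ almost surely, which gives (i).

Multiply $\mu(a)$ by $e^\eta$ and renormalize. Put $\pi=\bP(x=a)+\bP(y=a)$. Then $F$ changes by
\[
\eta\big(C\pi+(1+\varepsilon)\kappa-(2C+1+\varepsilon)\mu(a)\big)+O(\eta^2)
\]
for some $\kappa=\kappa(\eta)\in[0,\pi]$. Taking small $\eta$ of both signs gives (ii).

For (iv), condition $\bP$ on $\cE$ and $\mu$ on $B$. On $\cE$, the function $f$ increases by
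\begin{align*}
&\log\bP(\cE\mid X)+\log\bP(\cE\mid Y)+C\log\bP(\cE)-(2C+1+\varepsilon)\log\mu(B)\\
&\qquad-\varepsilon\log\bP(\cE\mid Z)-C\log\bP(\cE\mid x,y).
\end{align*}
Since $f=M$, this increment has non-positive mean on $\cE$. Its last two terms are non-negative, and (iv) follows.

For (iii), fix a value $z$ of $Z$, write $\bP_z$ for the conditional law, and let $\cE\subseteq\{Z=z\}$ have positive probability. Mix $\bP$ with a small multiple of $\bP(\cdot\mid\cE)$, in which $z$ is replaced by a new label. The derivative of $F$ is non-positive. Using $f=M$ again, this says that
\begin{equation}\label{eq_split}
\varepsilon\log\frac1{\bP_z(\cE)}\leq-\bE\big[\log\bP(\cE\mid X)+\log\bP(\cE\mid Y)\,\big|\,\cE\big].
\end{equation}
Let $c_z$ be a median of $\phi(X)$ under $\bP_z$, and let $U=\{\phi>\tau\}$ with $\tau\geq c_z$. Take $\cE=\{Z=z,\ X,Y\in U\}$, so that $p:=\bP_z(\cE)\leq1/2$. Let $p'$ be the $\bP_z$-probability that exactly one of $X,Y$ lies in $U$. Multiplying \eqref{eq_split} by $p$ and using $-u\log u\leq1-u$, we get $\varepsilon p\log2\leq p'$. Thus
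\[
\bP_z(X\in U)+\bP_z(Y\in U)=2p+p'\leq4p'/\varepsilon.
\]
Integrate over $\tau$, treat the lower tail in the same way, and average over $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_entropy}]
We may assume $\varepsilon\leq1$. Only finitely many complex numbers occur, among which we include $0$. Together with the inverses of their non-zero differences, they generate a $\bQ$-algebra. By the Nullstellensatz this algebra has a homomorphism to a number field $K$, which is injective on the given numbers. So we may work in $K$.

Taking $Z$ constant, we see that it suffices to bound $M$ in terms of $\varepsilon$, for some $C=C(\varepsilon)$. In this proof, implied constants depend only on $\varepsilon$. Let $\theta$ be sufficiently small in terms of $\varepsilon$, and put $\delta=\theta^{12}$. Choose $C\geq1/\delta$ with $(6/\delta)^{1/(C+1)}\leq1+\delta$, and put $\gamma=\delta^{(C+1)/\varepsilon}$. Suppose for a contradiction that
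\[
e^{-M}\delta^{-C}\leq\delta^4\gamma.
\]
Take a maximizer, and replace $\Lambda$ by the support of $\mu$. By Lemma \ref{lem_extremal}(ii), the laws of $x$ and $y$ are at most $3\mu$.

\emph{Step 1: regular outcomes.} Call an outcome \emph{regular} if
\[
\rho\geq\delta,\qquad\bP(Y\mid X)\geq\delta\mu(y),\qquad\bP(X\mid Y)\geq\delta\mu(x).
\]
Summing over the three ways to fail, we get
\begin{equation}\label{eq_irregular}
\bP(x=a,\ y=b,\ \text{not regular})\leq7\delta\mu(a)\mu(b).
\end{equation}
For regular outcomes, Lemma \ref{lem_extremal}(i) gives
\begin{equation}\label{eq_regular}
\begin{aligned}
\bP(Y\mid X)&\leq\delta^3\gamma\min\{1,\mu(y)/\mu(x)\},\\
\bP(X\mid Y)&\leq\delta^3\gamma\min\{1,\mu(x)/\mu(y)\}.
\end{aligned}
\end{equation}
In particular $\mu(x),\mu(y)\leq\delta^2$. By \eqref{eq_irregular} and Lemma \ref{lem_extremal}(ii), every point of $\Lambda$ occurs in a regular outcome. So all atoms of $\mu$ are at most $\delta^2$.

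Apply Lemma \ref{lem_balls}. Write $\int$ for integration over the balls at all places, with weights $w_v$, and put $S=\sum_vw_vS_v$. The product formula gives
\begin{equation}\label{eq_product}
\int1_{a,b\in B}=S(a)+S(b)\qquad(a\neq b).
\end{equation}
Put $h_v=\bE\,\omega_v(x,y)$ and
\[
h=\sum_vw_vh_v=\int\bP(x,y\in B)=\bE\big(S(x)+S(y)\big),\qquad\bar h=h+1.
\]
By \eqref{eq_product}, $S$ is negative at no more than one point, and its modulus there is at most every other value of $S$. Since the atoms are small, Lemma \ref{lem_extremal}(ii) shows that $2\bE_\mu S$ and $2\bE_\mu|S|$ both equal $(1+O(\delta))h$.

\emph{Step 2: thin events.} Say that a family of events $\cA_B\subseteq\{x,y\in B\}$ is \emph{$\eta$-thin} if $\bP(\cA_B\mid X)\leq\eta$ and $\bP(\cA_B\mid Y)\leq\eta$ always. We claim that then
\begin{equation}\label{eq_thin}
\int\bP(\cA_B)\ll\eta\bar h.
\end{equation}
Put $\phi_v(X)=\log|\alpha|_v+S_v(x)$ and $\phi_v(Y)=\log|\beta|_v-S_v(y)$, and subtract the constants $c_Z$ of Lemma \ref{lem_extremal}(iii). Then
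\begin{equation}\label{eq_potential}
\phi_v(X)-\phi_v(Y)=\omega_v(x,y),\qquad\bE|\phi_v(X)|+\bE|\phi_v(Y)|\ll h_v.
\end{equation}
If a ball $B$ at $v$ contains $x$ and $y$, then $d(B)\leq e_v+2|\phi_v(X)|$ or $d(B)\leq e_v+2|\phi_v(Y)|$. Conditioning on $X$ and using Lemma \ref{lem_balls}(b), we see that the first case contributes at most $2\eta\,\bE(e_v+2|\phi_v(X)|)\ll\eta(e_v+h_v)$. The second case is the same. Summing over $v$ proves \eqref{eq_thin}.

\emph{Step 3: light balls contribute little.} Let $a$ be a heaviest atom of a non-empty ball $B$. Put $B^*=B\setminus\{a\}$ if $\mu(a)\geq\delta\mu(B)$, and $B^*=B$ otherwise. Write $\mu_B=\mu(B^*)$. In both cases
\[
\mu_B^2\leq(1+2\delta)\sum_{b\neq b'\in B}\mu(b)\mu(b'),\qquad \mu_B\leq2\mu(B\setminus\{b\})\quad(b\in B^*).
\]
So \eqref{eq_product} gives
\begin{equation}\label{eq_mass}
\int\mu_B^2\leq(1+O(\delta))h,\qquad\int1_{b\in B^*}\,\mu_B\ll|S(b)|+h.
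\end{equation}

Let $\cR_B$ be the event that the outcome is regular and $x,y\in B^*$. Let $\cE_B$ be the part of $\cR_B$ on which $\bP(\cR_B\mid X)>\delta$ or $\bP(\cR_B\mid Y)>\delta$. Then
\begin{equation}\label{eq_most}
\int\bP(\{x,y\in B\}\setminus\cE_B)\ll\delta\bar h.
\end{equation}
Indeed, irregular outcomes contribute $O(\delta h)$ by \eqref{eq_irregular} and \eqref{eq_product}. For balls from which $a$ was removed, the events $\{\text{regular},\ x=a,\ y\in B\}$ are $\delta^2$-thin by \eqref{eq_regular}, and likewise with $x$ and $y$ interchanged. Finally, the events $\cR_B\setminus\cE_B$ are $\delta$-thin.

Split $\cE_B=\cE_1\sqcup\cE_2$ so that $\bP(\cE_B\mid X)>\delta$ on $\cE_1$ and $\bP(\cE_B\mid Y)>\delta$ on $\cE_2$. Since $\bP(y\in B^*)\leq3\mu_B$, Jensen's inequality gives
\[
\bE\,1_{\cE_1}\log\bP(\cE_B\mid Y)\geq\bE\,1_{\cE_1}\log\bP(\cE_1\mid Y)\geq\bP(\cE_1)\log\frac{\bP(\cE_1)}{3\mu_B},
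\]
and similarly for $\cE_2$ and $X$. Apply Lemma \ref{lem_extremal}(iv) to $\cE_B$ and $B^*$. The expectation there is at least $\log(\delta\,\bP(\cE_B)/(6\mu_B))$, whence
\begin{equation}\label{eq_key}
\bP(\cE_B)\leq(1+\delta)\,\mu_B^{2+\varepsilon/(C+1)}.
\end{equation}
Call $B$ \emph{heavy} if $\mu_B\geq\gamma$, and \emph{light} otherwise. By \eqref{eq_mass}--\eqref{eq_key},
\begin{equation}\label{eq_heavy}
\int_{\rm light}\bP(x,y\in B)\ll\delta\bar h,\qquad\int_{\rm heavy}\mu_B^2\geq h-O(\delta\bar h).
\end{equation}

\emph{Step 4: equidistribution.} Put
\[
u_B=\bP(\text{regular},\ y\in B^*\mid X),\qquad u'_B=\bP(\text{regular},\ x\in B^*\mid Y),
\]
and $V_B=\bE(u_B-\mu_B)^2+\bE(u'_B-\mu_B)^2$. Let $\tilde y$ be a conditionally independent copy of $y$ given $X$. For heavy $B$, \eqref{eq_regular} gives
\[
\bE u_B^2\leq\bP(y,\tilde y\in B,\ y\neq\tilde y)+3\delta^3\mu_B^2.
\]
By \eqref{eq_product}, the first term integrates to at most $2\bE|S(y)|$. Adding the corresponding bound for $u_B'$, we find
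\[
\int_{\rm heavy}\bE(u_B^2+u_B'^2)\leq2h+O(\delta h).
\]
On the other hand, Lemma \ref{lem_extremal}(ii), \eqref{eq_irregular} and \eqref{eq_mass} give
\[
\int_{\rm heavy}\mu_B\,\bE(u_B+u_B')\geq2\int_{\rm heavy}\mu_B^2-O(\delta h).
\]
Expanding the squares and using \eqref{eq_heavy}, we conclude that
\begin{equation}\label{eq_variance}
\int_{\rm heavy}V_B\ll\delta\bar h.
\end{equation}

Now consider heavy balls with $\mu(B)<\theta$. The events $\cR_B\cap\{u_B,u_B'\leq2\theta\}$ are $2\theta$-thin. The rest of $\cR_B$ has probability at most
\[
\bE\,u_B1_{u_B>2\theta}+\bE\,u'_B1_{u'_B>2\theta}\leq2V_B/\theta.
\]
Together with \eqref{eq_thin}, \eqref{eq_most}, \eqref{eq_heavy} and \eqref{eq_variance}, this shows that
\begin{equation}\label{eq_small}
\int_{\mu(B)<\theta}\bP(x,y\in B)\ll\theta\bar h.
\end{equation}

\emph{Step 5: a contradiction at one place.} Since $\bar h=\sum_vw_v(h_v+e_v)$, there is a place $v$ with $h_v+e_v>0$ at which \eqref{eq_variance} and \eqref{eq_small} both hold locally, with $h_v+e_v$ in place of $\bar h$. At this place there is a ball $B_0$ with $\mu(B_0)\geq\theta$, whose depth $\tau$ satisfies $\tau\geq\tau_0e_v$ and $\tau\geq h_v/10$. If $h_v\leq10\tau_0e_v$, this is Lemma \ref{lem_balls}(d). Otherwise, the balls of mass less than $\theta$ contribute at most $h_v/2$ to $h_v$, and those of depth at most $h_v/10$ contribute at most $h_v/5$, so a suitable ball remains.

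The balls supplied by Lemma \ref{lem_balls}(c) are heavy, and $h_v+e_v\ll\tau$. So we can choose $B_1,B_2$ with $V_{B_1},V_{B_2}\ll\delta$. Restoring the irregular outcomes and the removed atom, we obtain
\begin{equation}\label{eq_equi}
\bE|\bP(y\in B_i\mid X)-\mu(B_i)|+\bE|\bP(x\in B_i\mid Y)-\mu(B_i)|\ll\theta^6.
\end{equation}
Put
\[
\psi=\frac{1_{B_1}}{\mu(B_1)}-\frac{1_{\Lambda\setminus B_2}}{\mu(\Lambda\setminus B_2)},
\]
so that $|\psi|\leq1/\theta$ and $\bE_\mu\psi=0$. Let $\Phi$ be $\phi_v$ truncated to the interval $[-\tau/\theta^3,\tau/\theta^3]$, and let $G=\Phi(X)-\Phi(Y)$. Conditioning on $X$ for the first term of $G$ and on $Y$ for the second, we get from \eqref{eq_equi} that
\[
|\bE\,\psi(x)\psi(y)G|\ll\tau\theta^{-3}\theta^{-2}\theta^6=\theta\tau.
\]

On the other hand, \eqref{eq_potential} shows that $0\leq G\leq\omega_v(x,y)$, with equality on the right outside an event of probability $O(\theta^3)$. We now use \eqref{eq_equi} and Lemma \ref{lem_balls}(c). The event $x,y\in B_1$ contributes at least $(1-O(\theta))\tau/2$ to $\bE\,\psi(x)\psi(y)G$. The two events on which $\psi(x)\psi(y)<0$ contribute at least $-(1+O(\theta))\tau/8$ each. Hence
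\[
\bE\,\psi(x)\psi(y)G\geq(1/4-O(\theta))\tau.
\]
For small $\theta$ this is a contradiction.
\end{proof}

\section{The additive energy of points on concurrent lines}

To prove Theorem \ref{thm_pencil}, we work along a sequence of sets $P$ with $n\to\infty$. Logarithms and entropies are now taken to base $n$, and $U\lessapprox V$ means $U\leq n^{o(1)}V$.

Let $\Lambda$ be the set of $\sigma$ slopes, and let $\lambda(p)$ be the slope of $p\in P$. Put $s=\log\sigma$, $E=E^+(P)$ and $\pi_\lambda(a,b)=b-\lambda a$. For a vector $v$, put $P_v=P\cap(P-v)$ and $r(v)=|P_v|$.

For a point $p$ and a slope $\lambda'\neq\lambda(p)$, we shall apply Theorem \ref{thm_entropy} with $x=\lambda(p)$, $y=\lambda'$ and $\alpha$ the first coordinate of $p$. Then $(x,\alpha)$ carries the same information as $p$, and $\beta=\pi_{\lambda'}(p)$.

\begin{lemma}\label{lem_pair}
Suppose that $E\gtrapprox\sigma n^2$, and that $E\geq n^{c_1}(n^2+\sigma t^3)$ for a fixed $c_1>0$. Then $E\lessapprox\sigma n^2$, and there is a random pair $(p,q)\in P^2$ with
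\[
H(p,q)\geq2-o(1),\qquad H(q\mid p-q)\geq s-o(1).
\]
\end{lemma}

\begin{proof}
Choose an additive quadruple $(q,p,q+v,p+v)$ in $P$ uniformly. Put $w=p-q$, $\lambda=\lambda(p)$ and $\lambda'=\lambda(q)$. Given $v$, the points $p,q$ are independent and uniform on $P_v$.

A non-zero vector is parallel to at most one of our lines, and each line carries energy at most $t^3$. So Cauchy--Schwarz gives
\[
\bP(\lambda=\lambda')\leq n^2/E+(\sigma t^3/E)^{1/2}\ll n^{-c_1/2}.
\]

Let $\mu_v$ be the law of the slope of a uniform point of $P_v$, and put $g(q,v)=-\log\mu_v(\lambda(q))\in[0,1]$. The pairs $(q,v)$, $(p,v)$, $(q,w)$ and $(p,-w)$ all have the same law.

Fix a small $\varepsilon>0$, and then $\delta_0>0$ sufficiently small in terms of $\varepsilon$, $C_\varepsilon$ and $c_1$. Let $k\leq1/\varepsilon$ be the largest integer with $\bP(g\geq k\varepsilon)\geq n^{-4^k\delta_0}$. Put $z=k\varepsilon$ and $\delta=4^k\delta_0$, so that $\bP(g\geq z+\varepsilon)<n^{-4\delta}$. Consider the event
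\[
\lambda\neq\lambda',\qquad g(q,v),\,g(p,v)\in[z,z+\varepsilon),\qquad g(q,w),\,g(p,-w)<z+\varepsilon.
\]
By conditional independence and Cauchy--Schwarz, its probability is at least
\[
(n^{-\delta}-n^{-4\delta})^2-2n^{-4\delta}-O(n^{-c_1/2})\geq n^{-3\delta}.
\]
From now on we condition on this event.

The new law has relative entropy at most $3\delta$ from the old one. By the chain rule, the law of $(\lambda,\lambda')$ given $v$ has relative entropy at most $3\delta$ from $\mu_v\otimes\mu_v$ on average, and $H(q\mid w)\geq\bE\log r(w)-3\delta$. Also $\log E-3\delta\leq H(p,q,v)\leq H(p,q)+\bE\log r(w)$. Hence
\begin{equation}\label{eq_mult}
H(q\mid w)\geq\log E-H(p,q)-6\delta.
\end{equation}
We further have $H(\lambda,\lambda'\mid v)\geq2z-3\delta$. By Gibbs' inequality, each of $\lambda,\lambda'$ has entropy at most $z+\varepsilon$ given $v$, and also given $w$.

Let $T$ be a copy of $v$, resampled given only $(\lambda,\lambda')$, and put $Y=(\lambda',\pi_{\lambda'}p)$. Apply Theorem \ref{thm_entropy} conditionally on $T$, with the measure $\mu_T$. This gives
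\[
H(\lambda'\mid p,T)+H(\lambda\mid Y,T)\leq z+O(\varepsilon).
\]
The cost of removing $T$ from the first term is
\[
I(\lambda';T\mid p)=H(T\mid p)-H(T\mid\lambda,\lambda')\leq I(\lambda';T\mid\lambda)\leq H(\lambda'\mid\lambda)-z+O(\varepsilon).
\]
Similarly $I(\lambda;T\mid Y)\leq H(\lambda\mid\lambda')-z+O(\varepsilon)$. With $\Sigma=H(\lambda'\mid\lambda)+H(\lambda\mid\lambda')$, we obtain
\[
H(\lambda'\mid p)+H(\lambda\mid Y)+z\leq\Sigma+O(\varepsilon).
\]

Now $(w,\lambda')$ determines $Y$, and $(w,\lambda,\lambda')$ determines $q$. Therefore
\[
H(\lambda\mid Y)\geq H(q\mid w,\lambda')\geq H(q\mid w)-z-\varepsilon.
\]
The parameter $z$ cancels, and we are left with
\[
H(\lambda'\mid p)+H(q\mid w)\leq\Sigma+O(\varepsilon).
\]
Add to this the same inequality with $p$ and $q$ interchanged. By submodularity,
\[
H(\lambda'\mid p)+H(\lambda\mid q)\geq H(p,q)+H(\lambda,\lambda')-2.
\]
Since $\Sigma\leq H(\lambda,\lambda')\leq2s$, it follows from \eqref{eq_mult} that
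\[
2\log E-H(p,q)\leq2+2s+O(\varepsilon).
\]
But $H(p,q)\leq2$ and $\log E\geq2+s-o(1)$. So both are equalities up to $O(\varepsilon)$, and \eqref{eq_mult} gives $H(q\mid w)\geq s-O(\varepsilon)$. Let $\varepsilon$ tend to zero slowly.
\end{proof}

\begin{lemma}\label{lem_injective}
Suppose that $s\gg1$. If a random pair $(p,\lambda')\in P\times\Lambda$ has $H(p,\lambda')\geq1+s-o(1)$, then $H(p\mid\lambda',\pi_{\lambda'}p)=o(1)$.
\end{lemma}

\begin{proof}
Put $\lambda=\lambda(p)$. As $H(p,\lambda')\leq1+s\,\bP(\lambda\neq\lambda')+o(1)$, we have $\bP(\lambda=\lambda')=o(1)$. So we may condition on $\lambda\neq\lambda'$, changing the entropies by $o(1)$.

The hypothesis gives $H(\lambda'\mid p)\geq s-o(1)$ and $H(\lambda,\lambda')\geq2s-o(1)$. Thus the relative entropy in Theorem \ref{thm_entropy} is $o(1)$ when $\mu$ is uniform on $\Lambda$. The theorem gives $H(\lambda\mid\lambda',\pi_{\lambda'}p)\leq3\varepsilon+o(1)$ for every $\varepsilon>0$. Finally, $(\lambda,\lambda',\pi_{\lambda'}p)$ determines $p$.
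\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_pencil}]
Since $\sigma n^2=\sigma^3t^2$, a sequence of counterexamples to \eqref{eq_pencil} contradicts Lemma \ref{lem_pair}.

For the second assertion, it suffices to treat a sequence with $t\leq\sigma^{7/4}$ and $E\gtrapprox\sigma n^2$, and to find $W$ with $o(1)$ in place of $\varepsilon$. Here $s\geq4/11$, and both lemmas apply.

Take $(p,q)$ from Lemma \ref{lem_pair}, and put $w=p-q$ and $\lambda'=\lambda(q)$. Since $\pi_{\lambda'}w=\pi_{\lambda'}p$, Lemma \ref{lem_injective} gives $H(q\mid w,\lambda')=o(1)$. Hence $H(\lambda'\mid w)\geq s-o(1)$.

Let $(p_1,p_2)$ be a conditionally independent copy of $(p,q)$ given $w$. Then
\[
H(p_1,p_2,\lambda')=H(p,q)+H(\lambda'\mid w)\geq2+s-o(1).
\]
Put $y_i=\pi_{\lambda'}p_i$. Lemma \ref{lem_injective} applies to both pairs $(p_i,\lambda')$, so $H(y_1,y_2,\lambda')\geq2+s-o(1)$. Moreover $y_1-y_2=\pi_{\lambda'}p$.

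It follows that, for $\gtrapprox\sigma$ slopes $\lambda$, the equation $y_1-y_2=y_3$ has $\gtrapprox n^2$ solutions in $\pi_\lambda P$. This set has at most $n$ elements, so $E^+(\pi_\lambda P)\gtrapprox n^3$. By Balog--Szemer\'edi--Gowers and Pl\"unnecke--Ruzsa, each such $\lambda$ has a set $P^\lambda\subseteq P$ with
\[
|P^\lambda|\gtrapprox n,\qquad|\pi_\lambda(2P^\lambda-2P^\lambda)|\lessapprox n.
\]

By averaging, $\gtrapprox n^4$ quadruples $(p_1,\dots,p_4)$ lie in $(P^\lambda)^4$ for $\gtrapprox\sigma$ slopes each. For these, the point $p_1-p_2+p_3-p_4$ lies on $\gtrapprox\sigma$ members of a fixed family of $\lessapprox\sigma n$ lines. By Theorem \ref{thm_ST} there are $\lessapprox n^2/\sigma$ such points. Cauchy--Schwarz now gives $E^+(r)\gtrapprox\sigma n^6$.

Choose a dyadic level set $W_0=\{v:\Delta\leq r(v)<2\Delta\}$ with $\Delta^4E^+(W_0)\gtrapprox\sigma n^6$. We know that
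\[
E^+(W_0)\leq|W_0|^3,\qquad\Delta|W_0|\leq n^2,\qquad\Delta^2|W_0|\leq E\lessapprox\sigma n^2.
\]
As $\Delta^4|W_0|^3=(\Delta|W_0|)^2\cdot\Delta^2|W_0|$, all three bounds are sharp up to $n^{o(1)}$. In particular $|W_0|=n^{2+o(1)}/\sigma=n^{o(1)}\sigma t^2$.

By Balog--Szemer\'edi--Gowers, some $W_1\subseteq W_0$ has $|W_1|\gtrapprox|W_0|$ and $|W_1+W_1|\lessapprox|W_1|$. There are $\gtrapprox n^2$ pairs in $P^2$ with difference in $W_1$. So $W=q+W_1$ is as required for some $q\in P$.
\end{proof}

\section{The Balog--Wooley decomposition}

For finite $B,U\subseteq\bR\setminus\{0\}$, let $r_{B/U}(z)$ count the representations $z=b/u$, and put
\[
d_3^\times(B)=\sup_{U\neq\emptyset}\frac{\sum_zr_{B/U}(z)^3}{|B||U|^2}.
\]
We need the following consequence of Shkredov's eigenvalue method.

\begin{lemma}[{\cite[Theorem 5.4]{Shk13}; see \cite[Lemma 4.3]{Xue}}]\label{lem_Shkredov}
For finite $B\subseteq\bR\setminus\{0\}$, one has $E^\times(B)\lesssim d_3^\times(B)^{7/13}|B|^{32/13}$.
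\end{lemma}

We combine it with a standard application of Theorem \ref{thm_ST}.

\begin{lemma}\label{lem_box}
For finite non-empty sets $B\subseteq\bR\setminus\{0\}$ and $X\subseteq\bR$,
\[
E^\times(B)\lesssim\big(|B+X|^2/|X|\big)^{7/13}|B|^{25/13}.
\]
\end{lemma}

\begin{proof}
Let $D_k=\{z:r_{B/U}(z)\geq k\}$, where $k\leq\min\{|B|,|U|\}$. For $z\in D_k$ and $x\in X$, the graph of $u\mapsto zu+x$ contains at least $k$ points of $U\times(B+X)$. So Theorem \ref{thm_ST} gives $|D_k||X|\ll|U|^2|B+X|^2/k^3$, the case $k=1$ being trivial. Summing dyadically, $d_3^\times(B)\lesssim|B+X|^2/(|B||X|)$. Now apply Lemma \ref{lem_Shkredov}.
\end{proof}

\begin{proposition}\label{prop_subset}
There is an absolute constant $c>0$ such that every finite $A\subseteq\bR\setminus\{0\}$ of sufficiently large size $N$ has a non-empty subset $A'$ with
\[
\min\{E^+(A'),\,E^\times(A')\}\leq|A'|^4N^{-4/3-c}.
\]
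\end{proposition}

\begin{proof}
Otherwise there is a sequence of sets $A$ with $N\to\infty$ such that
\begin{equation}\label{eq_hereditary}
E^+(A'),\ E^\times(A')\gtrapprox|A'|^4N^{-4/3}
\end{equation}
uniformly over $A'\subseteq A$. Here $\gtrapprox$ hides a factor $N^{o(1)}$. In particular $E_0:=E^\times(A)\gtrapprox N^{8/3}$.

First we construct a nearly extremal set for Theorem \ref{thm_pencil}. The matrix $M(a,b)=r_{A/A}(b/a)=|aA\cap bA|$ on $A\times A$ is positive semidefinite, and its entries sum to $E_0$. Put $f(a)=\sum_bM(a,b)$. Applying \eqref{eq_hereditary} to a dyadic level set of $f$, we get $E^+(f)\gtrapprox E_0^4N^{-4/3}$.

Let $Q$ be the indicator of the additive quadruples in $A^4$, and view $M$ also as a function on $\bR^2$. By Cauchy--Schwarz for the form $M^{\otimes4}$,
\[
E^+(f)^2=\langle Q,M^{\otimes4}1\rangle^2\leq\langle Q,M^{\otimes4}Q\rangle\langle1,M^{\otimes4}1\rangle=E^+(M)E_0^4.
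\]
Thus $E^+(M)\gtrapprox E_0^4N^{-8/3}\gtrapprox E_0^3$. So for some dyadic $t\leq2N$, the set
\[
P=\{(a,b)\in A\times A:\ t/2<M(a,b)\leq t\}
\]
satisfies $t^4E^+(P)\gtrapprox E_0^3$.

Let $\sigma$ be the number of slopes of $P$. Then $\sigma t^2\leq4E_0$, and so $E^+(P)\gtrapprox\sigma^3t^2$. Also $N^{4/3}\lessapprox\sigma t\leq2N^2$, because $E^+(P)\leq(\sigma t)^3$. By \eqref{eq_pencil},
\[
E_0^3\lessapprox(\sigma t^2)^3+\sigma t^7.
\]
The last term is $O(E_0N^5)\lessapprox E_0^3N^{-1/3}$. Therefore
\begin{equation}\label{eq_lower}
\sigma t^2\gtrapprox N^{8/3}.
\end{equation}
In particular $\sigma\gtrapprox N^{2/3}$, and $t\leq\sigma^{7/4}$ for large $N$. Theorem \ref{thm_pencil} now provides $W$ with $|W+W|\lessapprox|W|\lessapprox\sigma t^2$ and $|P\cap W|\gtrapprox\sigma t$.

Next we cover $P\cap W$ by rectangles. Put $Z=W-W$, and let $jZ$ be its $j$-fold sumset, so that $|jZ|\lessapprox|W|$ for bounded $j$. Put
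\[
X_j=\{x:(x,0)\in jZ\},\qquad Y_j=\{y:(0,y)\in jZ\}.
\]
If $Z$ meets $L$ horizontal lines, then $|Z|\leq L|X_2|$ and $L|X_j|\leq|(j+1)Z|$. So $|X_j|\lessapprox|X_2|$ for bounded $j$, and similarly $|Y_j|\lessapprox|Y_2|$.

Let $R=X_2\times Y_2\subseteq4Z$. Take a maximal family of points $z_i=(x_i,y_i)\in W$, $1\leq i\leq J$, for which the sets $z_i+R$ are disjoint. These sets lie in $W+4Z$, so $J|R|\lessapprox\sigma t^2$. By maximality, $P\cap W$ is covered by the sets $B_i\times C_i$, where
\[
B_i=A\cap(x_i+X_4),\qquad C_i=A\cap(y_i+Y_4).
\]
If $a\in B_i$, then $z_i+R$ lies in the part of $W+4Z$ with first coordinate in $a+X_6$. This part has at most $|X_6||Y_9|\lessapprox|R|$ points. Hence each $a$ lies in $\lessapprox1$ of the sets $B_i$, and $\sum_i|B_i|\lessapprox N$. Likewise $\sum_i|C_i|\lessapprox N$.

We have $|B_i+X_4|\leq|X_8|$ and $|C_i+Y_4|\leq|Y_8|$. Cauchy--Schwarz over the $\sigma$ slopes and Lemma \ref{lem_box} give
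\begin{align*}
|P\cap(B_i\times C_i)|&\leq\sigma^{1/2}\big(E^\times(B_i)E^\times(C_i)\big)^{1/4}\\
&\lessapprox\sigma^{1/2}|R|^{7/52}\big(|B_i||C_i|\big)^{25/52}.
\end{align*}
Summing over $i$ by H\"older's inequality, we obtain
\[
\sigma t\lessapprox\sigma^{1/2}|R|^{7/52}J^{2/52}N^{50/52}\lessapprox\sigma^{1/2}(\sigma t^2)^{7/52}N^{50/52}.
\]
That is, $\sigma t^2\lessapprox N^{50/19}$. Since $50/19<8/3$, this contradicts \eqref{eq_lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
We use the greedy procedure of \cite{KS16,RSS}, and may assume $c<1$. Starting from $A\setminus\{0\}$, repeatedly remove a subset $A_j$ given by Proposition \ref{prop_subset}, until $O(1)$ elements are left. Let $N_j$ be the size of the set from which $A_j$ is removed.

Put $A_j$ into $B$ if its additive energy obeys the bound of the proposition, and into $C$ otherwise. Put the remaining elements of $A$ into $B$. By the triangle inequality, both $E^+(B)^{1/4}$ and $E^\times(C)^{1/4}$ are at most
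\[
O(1)+\sum_j|A_j|N_j^{-1/3-c/4}\leq O(1)+\sum_{k\leq|A|}k^{-1/3-c/4}\ll|A|^{2/3-c/4}.\qedhere
\]
\end{proof}

\section{Remarks}

One of the two parts in Theorem \ref{thm_main} contains at least half of $A$. So Cauchy--Schwarz gives
\[
\max\{|A-A|,|AA|\},\ \max\{|A-A|,|A/A|\}\gg|A|^{4/3+c}.
\]
The corresponding exponents in \cite{Xue} are $1+105/347$ and $1+15/49$.

The term $\varepsilon H(x,y,\alpha)$ in Theorem \ref{thm_entropy} cannot be dropped. Let $(x,y)$ be a uniform pair of distinct elements of $\{1,\dots,n\}$. Let $\alpha$ be independent of it and uniform on a large box in the multiplicative group generated by the differences. As the box grows, the left side tends to $2\log(n-1)$. For $\alpha=1$ it equals $\log(n-1)$, so the main term is sharp.

The argument needs near-equality in \eqref{eq_pencil}, and $C_\varepsilon$ is large. Any value of $c$ extracted from it would therefore be very small, and far from the saving $1/3$ predicted by Conjecture \ref{conj}.

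\end{document}
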